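\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GC}{\mathrm{GC}}
\newcommand{\mO}{\mathrm{O}}
\newcommand{\tad}{\mathrm{tad}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\val}{val}

\begin{document}
\title{Multi-oriented graph complexes and the projection of a cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of \v Zivkovi\'c's theorem that the multi-oriented graph
complexes $\mO_k\GC_n$ and $\mO_{k+1}\GC_{n+1}$ are quasi-isomorphic. Partial
orientations of a graph are the faces of a cube, and those containing a directed
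cycle make up the preimage of the boundary when the cube is projected to the
first cohomology of the graph. This one fact accounts for the homology, the
shift of degrees and the change of signs.
\end{abstract}

\maketitle

\section{Introduction}

Kontsevich's graph complex $\GC_n$ \cite{Kont} is spanned by connected graphs,
and its differential contracts edges. Giving every edge $k$ directions, one in
each of $k$ colors, and forbidding directed cycles in each color leads to the
$k$-oriented graph complex $\mO_k\GC_n$. These complexes appear in Merkulov's
theory of multi-oriented props \cite{MerkProps}.

Willwacher \cite{oriented} discovered that $\GC_n=\mO_0\GC_n$ and
$\mO_1\GC_{n+1}$ have the same homology; see also \cite{MW}. \v Zivkovi\'c
\cite{Z} found a combinatorial proof that works for any number of colors. Our
aim is a simpler proof of his result.

\begin{thm}[\cite{Z}]\label{thm:main}
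Over a field of characteristic zero, for all $k\geq0$ and $n\in\Z$, there exists
a quasi-isomorphism $\mO_k\GC_n\to\mO_{k+1}\GC_{n+1}$.
\end{thm}

The proof in \cite{Z} first shrinks the target by up to three
quasi-isomorphisms. It then checks that a sum over spanning trees is a chain
map, studies this map through a sequence of auxiliary complexes and nested
spectral sequences, and ends with a sign computation for each parity of $n$. For
$k=0$ there are later proofs. Andersson and \v Zivkovi\'c \cite{AZ} pass through
hairy graphs. Merkulov's short proof \cite{Merk} uses reduced models and an
interpolating complex with two kinds of vertices. Merkulov, Willwacher and Wolff
\cite{MWW} use an interpolating dg Lie algebra, and so also compare the Lie
brackets, which we do not consider.

Our proof uses one filtration and an observation about convex sets. The graphs
of $\mO_{k+1}\GC_{n+1}$ with a given skeleton $G$ form, up to an acyclic
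summand, the chain complex of the cube $[-1,1]^{E(G)}$ relative to the faces
that contain a directed cycle. The projection to $H^1(G;\R)$ is a homotopy
equivalence from this pair to a ball relative to its boundary. So $G$
contributes exactly the orientation line of $H^1(G;\R)$, and this line is the
difference between the conventions for $n$ and for $n+1$. No reduced or
interpolating graph complex is needed, no chain map has to be found in advance,
and the parity of $n$ matters only in a standard lemma on tadpoles.

The closest earlier work is \cite{Z}. The skeleton, the filtration and the
splitting in Lemma \ref{lem:cube} are adapted from there, and the fact that a
skeleton contributes one class is proved there by induction along a spanning
tree. The convex geometry is also known in other contexts. The image of the cube
is, up to scale, the Voronoi cell of the lattice of integer flows, whose faces
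correspond to totally cyclic orientations of subgraphs \cite{GZ,Amini}. For
simple graphs, the dimension count in Proposition \ref{prop:cube} also follows
from results of Bj\"orner and Welker \cite{BW} and Hultman \cite{Hultman} on
complexes of acyclic subgraphs. What we add is the use of the projection to
$H^1$, which is natural under isomorphisms and contractions, to compare the
graph complexes. None of the results just cited is used in the proof.

\subsection{Structure of the paper}
Section \ref{s:gc} contains the definitions. Section \ref{s:cube} treats the
cube, and Section \ref{s:skeleton} finds it inside the graph complex. Theorem
\ref{thm:main} is proved in Subsection \ref{ss:proof}. As a complement,
Subsection \ref{ss:map} reads off an explicit quasi-isomorphism from the same
picture.

\section{Graph complexes}\label{s:gc}

In this section we recall the complexes of \cite{Z}. They are defined over a
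field $\K$ of characteristic zero, and differentials have degree $-1$.

\subsection{Graphs}
Graphs are finite and connected. Multiple edges and tadpoles are allowed unless
we say otherwise. Isomorphisms act on half-edges, so flipping a tadpole is an
automorphism. We write $V(G)$ and $E(G)$ for the sets of vertices and edges, $v$
and $e$ for their sizes, and $g=e-v+1$ for the loop order. Thus
$H^1(G):=H^1(G;\R)$ has dimension $g$. If an edge $t$ is not a tadpole, its
contraction identifies $H^1(G/t)$ with $H^1(G)$.

\begin{defi}
A \emph{$k$-oriented graph} is a graph whose edges are directed in each of the
colors $1,\dots,k$, with no directed cycle in any color. A vertex is
\emph{passing} if it is $2$-valent and has one incoming and one outgoing edge in
each color. A $k$-oriented graph is \emph{admissible} if all its vertices are at
least $2$-valent, some vertex is at least $3$-valent, and no vertex is passing.
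\end{defi}

A directed tadpole counts as a cycle, so tadpoles occur only for $k=0$. In that
case admissible means that all vertices are at least $3$-valent. Every
admissible graph satisfies $2g-2=\sum_x(\val(x)-2)>0$.

\subsection{Signs, degrees and the differential}
Let $\det E(G)$ be the top exterior power of $\K^{E(G)}$. Let $\omega(G)$ be the
line over $\K$ spanned by the two orientations of $H^1(G)$, subject to their sum
being zero. Canonically $\omega(G)^{\otimes2}=\K$. Put
\[
L_n(G):=\det E(G)\otimes\omega(G)^{\otimes n},
\qquad\text{in degree}\quad e-ng=(v-1)n+(1-n)e.
\]
For an edge $t$ define $c_t\colon L_n(G)\to L_n(G/t)$ by
$(t\wedge\alpha)\otimes o\mapsto\alpha\otimes o$. We set $c_t=0$ if $t$ is a
tadpole or $G/t$ is not admissible.

\begin{defi}
Summing over isomorphism classes of admissible $k$-oriented graphs, let
\[
\mO_k\GC_n^{\tad}:=\bigoplus_G L_n(G)_{\Aut G},\qquad
\delta:=\sum_{t\in E(G)}c_t.
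\]
The complex $\mO_k\GC_n$ is its quotient by the span of graphs with a tadpole.
For $k\geq1$ the two are equal.
\end{defi}

\begin{rem}
These are the complexes of \cite{Z}, by the following standard translation (cf.\
\cite{CV}). For odd $n$ the sign of a graph is fixed in \cite{Z} by ordering the
vertices $x_0,\dots,x_{v-1}$ and directing the edges. Order the edges too, and
choose $1$-chains $\beta_i$ with boundary $x_i-x_0$. Call a basis of $H_1(G;\R)$
positive if, followed by $\beta_1,\dots,\beta_{v-1}$, it is oriented like the
basis of directed edges. The resulting element of $\det E(G)\otimes\omega(G)$ is
independent of the order of the edges, and changes sign when two vertices are
swapped or an edge is reversed. If the last edge $t$ points to the last vertex,
we may replace $\beta_{v-1}$ by $t$, so contracting $t$ preserves the
orientation of $H_1$. Hence, for both parities, the contraction of \cite{Z}
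removes $t$ from the last place of the wedge product. It differs from ours by
$(-1)^{e-1}$, which is absorbed by rescaling graphs by $(-1)^{e(e-1)/2}$.
\end{rem}

\subsection{Tadpoles}
The next lemma is well known, cf.\ \cite[Proposition 3.4]{grt}.

\begin{lemma}\label{lem:tad}
The complex $\mO_k\GC_n^{\tad}$ is the direct sum of $\mO_k\GC_n$ and an acyclic
complex.
\end{lemma}
\begin{proof}
We may assume $k=0$. For odd $n$ a graph with a tadpole is zero, because
flipping the tadpole reverses the orientation of $H^1$. For even $n$ a graph
with a multiple edge is zero, so $\delta$ preserves the number $m$ of tadpoles.
Given a tadpole $\ell$ at a vertex $x$ of valence at least $4$, let $s_\ell$
move $\ell$ to a new vertex, joined to $x$ by a new edge that is placed first.
Put $s_\ell=0$ if $x$ is $3$-valent.

Then $(\delta s_\ell+s_\ell\delta)G=G$. Indeed, in the first case contracting
the new edge returns $G$, and all other contractions anticommute with $s_\ell$.
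In the second case the only term is $s_\ell c_tG=G$, where $t$ is the other edge
at $x$. So $s=\sum_\ell s_\ell$ satisfies $\delta s+s\delta=m$, and the summands
with $m>0$ are acyclic.
\end{proof}

\section{The cube of a graph}\label{s:cube}

In this section $G$ is any graph with $g\geq1$; colors and valences play no
role. A real cochain $\xi\in C^1(G)$ is a function on directed edges that
changes sign when the direction is reversed. Let
$\pi_G\colon C^1(G)\to H^1(G)$ be the quotient by the coboundaries $df$ of
functions $f\colon V(G)\to\R$.

\begin{defi}
The \emph{cube} of $G$ is
$Q_G:=\{\xi\in C^1(G):|\xi(a)|\leq1\text{ for all }a\}$. A point $\xi\in Q_G$
\emph{saturates} a directed edge $a$ if $\xi(a)=1$. Let $Y_G\subset Q_G$ consist
of the points that saturate all edges of some directed cycle.
\end{defi}

A face of $Q_G$ is specified by directing some of the edges and requiring them
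to be saturated. The set $Y_G$ is a union of faces. The relative cellular chain
complex $C(Q_G,Y_G)$, with coefficients in $\K$, therefore has one generator for
each acyclic partial orientation of $G$.

\begin{prop}\label{prop:cube}
\begin{enumerate}
\item[]
\item The projection is a map of pairs
$\pi_G\colon(Q_G,Y_G)\to(H^1(G),H^1(G)\setminus0)$ and induces an isomorphism in
homology. Hence $H(Q_G,Y_G)$ is the line $\omega(G)$ in degree $g$, naturally
with respect to isomorphisms of graphs.
\item If $t$ is not a tadpole, forgetting the coordinate $t$ is a map of pairs
$p_t\colon(Q_G,Y_G)\to(Q_{G/t},Y_{G/t})$. In homology it induces the
identification $\omega(G)=\omega(G/t)$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Write $\pi=\pi_G$. Since $\pi$ is linear and open, $P:=\pi(Q_G)$ is a convex
polytope with $0$ in its interior. We claim that for $\xi\in Q_G$
\begin{equation}\label{eq:boundary}
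\xi\in Y_G\quad\Longleftrightarrow\quad\pi(\xi)\in\partial P.
\end{equation}
Suppose that $\xi$ saturates a directed cycle $\gamma$. Evaluation on $\gamma$
is a non-zero linear function on $H^1(G)$, and its maximum on $P$ is attained at
$\pi(\xi)$. So $\pi(\xi)\in\partial P$. Suppose that $\xi$ saturates no directed
cycle. Then some $f\colon V(G)\to\R$ increases strictly along every saturated
edge. For small $\epsilon>0$ the point $\xi-\epsilon\,df$ is interior to $Q_G$,
so its image $\pi(\xi)$ is interior to $P$. This proves \eqref{eq:boundary}.

Triangulate $P$, lift the vertices of the triangulation to $Q_G$, and extend
affinely over each simplex. This gives a continuous section
$\sigma\colon P\to Q_G$ of $\pi$. The segment from $\xi$ to $\sigma\pi(\xi)$
lies in $Q_G$ and in one fiber of $\pi$. By \eqref{eq:boundary},
$\pi\colon(Q_G,Y_G)\to(P,\partial P)$ is therefore a homotopy equivalence of
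pairs. Finally, $P$ and $\partial P$ are deformation retracts of $H^1(G)$ and
$H^1(G)\setminus0$ respectively.

(2) A directed cycle $\gamma$ of $G$ has an edge other than $t$, so it becomes a
non-empty closed directed walk in $G/t$. Thus $p_t(Y_G)\subset Y_{G/t}$. For
$0\leq u\leq1$ let $\xi_u$ be $\xi$ with the coordinate $t$ multiplied by $u$.
Then $\pi_G(\xi_u)$ is a homotopy from $\pi_{G/t}\,p_t$ to $\pi_G$. If $\xi$
saturates $\gamma$ then $\xi_u(\gamma)\geq1$, so the homotopy keeps $Y_G$ away
from $0$.
\end{proof}

\section{Graphs with a fixed skeleton}\label{s:skeleton}

In this section we rewrite $\mO_{k+1}\GC_{n+1}$ as a sum over $k$-oriented
graphs and compare the summands with cubes.

\subsection{The skeleton}
Let $\Gamma$ be an admissible $(k+1)$-oriented graph. Following \cite{Z}, call a
vertex \emph{weakly passing} if it becomes passing when the last color is
forgotten. Forget that color and erase all such vertices, merging the two edges
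at each of them. The result is an admissible $k$-oriented graph $G$, the
\emph{skeleton} of $\Gamma$, and $H^1(\Gamma)=H^1(G)$.

Conversely, fix $G$, with an auxiliary order and auxiliary directions of its
edges. A graph with skeleton $G$ is obtained by dividing each edge $a$ into a
string of consecutive edges $a_0,\dots,a_j$, where $j=j_a\geq0$, along which the
last color alternates. Denote the string by $z_j^+$ if $a_0$ points along $a$ in
the last color, and by $z_j^-$ otherwise:
\[
z_0^+=(\rightarrow),\qquad z_0^-=(\leftarrow),\qquad
z_1^+=(\rightarrow\bullet\leftarrow),\qquad
z_1^-=(\leftarrow\bullet\rightarrow),\qquad\dots
\]
No cycle of the last color can run through a string with $j\geq1$. So the only
restriction is that the strings $z_0^\pm$ contain no directed cycle.

Let $Z$ be the complex with basis $z_j^\pm$ in degree $j\geq0$ and differential
\begin{equation}\label{eq:Z}
\partial z_0^\pm=0,\qquad
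\partial z_j^\pm=(-1)^{j-1}z_{j-1}^\pm-z_{j-1}^\mp\quad(j\geq1).
\end{equation}
Call a basis tensor of $Z^{\otimes E(G)}$ \emph{cyclic} if its factors $z_0^\pm$
contain a directed cycle. The cyclic tensors span a sub-complex; let $A(G)$ be
the quotient. If $a,b,\dots$ are the edges of $G$ in order, we order the edges
of $\Gamma$ as
\begin{equation}\label{eq:order}
(a_0\wedge b_0\wedge\cdots)\wedge(a_1\wedge\dots\wedge a_{j_a})
\wedge(b_1\wedge\dots\wedge b_{j_b})\wedge\cdots.
\end{equation}
This gives an identification of graded vector spaces
\begin{equation}\label{eq:sum}
\mO_{k+1}\GC_{n+1}=\bigoplus_G\bigl(L_{n+1}(G)\otimes A(G)\bigr)_{\Aut G},
\end{equation}
where $G$ runs over the isomorphism classes of admissible $k$-oriented graphs.
The action of isomorphisms on $A(G)$ is read off from \eqref{eq:order}.
Permuting edges permutes the factors with Koszul signs. Reversing an edge reads
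its string backwards, with the sign of that permutation of $a_0,\dots,a_j$; in
particular
\begin{equation}\label{eq:flip}
z_0^\pm\mapsto z_0^\mp,\qquad z_1^+\mapsto-z_1^+.
\end{equation}

\subsection{The differential}
We have $\delta=\delta_0+\delta_1+\delta_2$, where $\delta_i$ lowers the number
of vertices of the skeleton by $i$. To see this, and to compute the first two
parts, we go through the edges of $\Gamma$.

Consider a string $z_j^\pm$ with $j\geq1$. Contracting $a_i$ with $0<i<j$
creates a passing vertex and gives zero. Contracting $a_j$ gives
$(-1)^{j-1}z_{j-1}^\pm$. Contracting $a_0$ gives $-z_{j-1}^\mp$, as one sees by
first swapping $a_0$ and $a_1$ in \eqref{eq:order}. Both terms also carry the
sign of moving past the earlier brackets of \eqref{eq:order}, and both keep the
skeleton.

Now contract an undivided edge $t$ of $G$. If the merged vertex is not weakly
passing, the new skeleton is $G/t$ and the other strings are unchanged. If it is
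weakly passing, the skeleton loses two vertices; these terms form $\delta_2$,
and for them $G/t$ is not admissible. Therefore
\begin{equation}\label{eq:delta}
\delta_0=(-1)^{|E(G)|}\,1\otimes\partial,\qquad
\delta_1=\sum_{t\in E(G)}c_t\otimes p_t,
\end{equation}
where $p_t\colon A(G)\to A(G/t)$ deletes the factor at $t$ if that factor is
$z_0^\pm$, and gives zero otherwise.

\subsection{The cube as a sub-complex}
Let $I\subset Z$ be spanned by $z_0^+$, $z_0^-$ and $z_1^+$. Since
$\partial z_1^+=z_0^+-z_0^-$, it is the cellular chain complex of $[-1,1]$, with
$z_0^\pm$ the point $\pm1$, and \eqref{eq:flip} is the reflection of the
interval. So $I^{\otimes E(G)}=C(Q_G)$, and its cyclic tensors are the faces in
$Y_G$. We obtain an inclusion $C(Q_G,Y_G)\subset A(G)$ that commutes with
isomorphisms of graphs and with the maps $p_t$.

\begin{lemma}\label{lem:cube}
The inclusion $C(Q_G,Y_G)\subset A(G)$ is a quasi-isomorphism.
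\end{lemma}
\begin{proof}
We have $Z=I\oplus J$ as complexes, where $J$ is spanned by $z_1^++z_1^-$ and
the $z_j^\pm$ with $j\geq2$. Each map $\partial\colon J_j\to J_{j-1}$ with
$j\geq2$ has rank one by \eqref{eq:Z}, so $J$ is acyclic. Being cyclic depends
only on the factors of degree $0$, and these lie in $I$. Hence
\[
A(G)=\bigoplus_{S\subset E(G)}J^{\otimes S}\otimes
\bigl(I^{\otimes(E(G)\setminus S)}/\text{cyclic tensors}\bigr).
\]
The summand with $S=\emptyset$ is $C(Q_G,Y_G)$. Every other summand has an
acyclic tensor factor.
\end{proof}

\section{The quasi-isomorphism}\label{s:qi}

In this section we combine Proposition \ref{prop:cube} with the decomposition
\eqref{eq:sum}.

\subsection{The proof}\label{ss:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
All the graph complexes are direct sums over the loop order, so fix $g$. Filter
$\mO_{k+1}\GC_{n+1}$ by the number of vertices of the skeleton. The degree
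determines the number of edges, so the filtration is finite in each degree, and
its spectral sequence $(\mathcal E^r,d^r)$ converges to the homology.

We have $d^0=\delta_0$, and coinvariants of a finite group commute with
homology. By \eqref{eq:delta}, Lemma \ref{lem:cube} and Proposition
\ref{prop:cube}(1),
\[
\mathcal E^1=\bigoplus_G\bigl(L_{n+1}(G)\otimes\omega(G)\bigr)_{\Aut G}
=\bigoplus_GL_n(G)_{\Aut G}=\mO_k\GC_n^{\tad}.
\]
The degrees agree because $\omega(G)$ sits in degree $g$ and $e-(n+1)g+g=e-ng$.
By \eqref{eq:delta} and Proposition \ref{prop:cube}(2), $d^1=\sum_tc_t$ is the
differential of $\mO_k\GC_n^{\tad}$.

On $\mathcal E^1$ a skeleton with $v$ vertices has degree $v-1+(1-n)g$. As $d^r$
lowers $v$ by $r$ and the degree by one, it vanishes for $r\geq2$. With Lemma
\ref{lem:tad} we get
\[
H(\mO_{k+1}\GC_{n+1})\cong\mathcal E^2=H(\mO_k\GC_n^{\tad})\cong H(\mO_k\GC_n).
\]
Over a field every complex is the direct sum of its homology and an acyclic
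complex, so this isomorphism is induced by a chain map
$\mO_k\GC_n\to\mO_{k+1}\GC_{n+1}$.
\end{proof}

\subsection{An explicit map}\label{ss:map}
The theorem is now proved. We add that the cube also explains the spanning tree
formula of \cite{Z}. As in its hairy versions \cite{AZ,AWZ}, we use a single
string of length two where \cite{Z} uses a combination of the two.

For a vertex $x$ and a spanning tree $\tau$ of $G$, let $F_{x,\tau}$ be the face
of $Q_G$ that saturates the edges of $\tau$, directed away from $x$. It has
dimension $g$ and $\pi_G$ is injective on it, so an orientation $o$ of $H^1(G)$
orients it. Define
\[
\varphi_x\colon\omega(G)\to C_g(Q_G,Y_G),\quad o\mapsto\sum_\tau F_{x,\tau},
\qquad\text{and}\qquad
h:=\sum_{x\in V(G)}(\val(x)-2)\,1\otimes\varphi_x
\]
on $L_n(G)=L_{n+1}(G)\otimes\omega(G)$. By \eqref{eq:sum}, $h$ takes values in
$\mO_{k+1}\GC_{n+1}$. Each term directs $\tau$ away from $x$ in the last color
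and replaces every other edge by $\rightarrow\bullet\leftarrow$.

\begin{prop}
The map $h\colon\mO_k\GC_n^{\tad}\to\mO_{k+1}\GC_{n+1}$ is a quasi-isomorphism,
and so is its restriction to $\mO_k\GC_n$.
\end{prop}
\begin{proof}
First, $\delta_0h=0$. A facet $F$ of $F_{x,\tau}$ saturates one more directed
edge $b$. If $F\not\subset Y_G$, the head of $b$ is not on the path in $\tau$
from $x$ to the tail of $b$. So $\tau$ has an edge $a$ with the same head as
$b$, and $\tau'=\tau-a+b$ is again a spanning tree directed away from $x$. Such
a tree cannot contain both $a$ and $b$, so $F_{x,\tau}$ and $F_{x,\tau'}$ are
the only terms of $\varphi_x(o)$ containing $F$. The unique cycle of $\tau+b$
runs along $b$ and against $a$. Evaluation on it is constant on $F$, decreases
into $F_{x,\tau}$ and increases into $F_{x,\tau'}$. The images of these two
faces thus lie on opposite sides of $\pi_G(F)$, and $F$ cancels in
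$\partial\varphi_x(o)$.

Second, $\delta_1h=h\delta$. The chain $p_tF_{x,\tau}$ is $F_{\bar x,\tau/t}$ if
$t\in\tau$ and zero otherwise, where $\bar x$ is the image of $x$ in $G/t$.
Orientations are preserved, since for $t\in\tau$ the maps $\pi_G$ and
$\pi_{G/t}\,p_t$ differ on $F_{x,\tau}$ by a translation. So
$p_t\varphi_x=\varphi_{\bar x}$, and the weights $\val(x)-2$ add up when two
vertices merge.

Third, $\delta_2h=0$. A term of $\delta_2$ merges two $2$-valent vertices of
$G$. If the weight of $x$ is non-zero, neither of them is $x$, so each has
exactly one incoming edge in the last color. The merged vertex then has exactly
one as well. Hence it is passing, and the term vanishes.

Thus $h$ is a chain map, and it respects the filtrations if the source is
filtered by the number of vertices. Contracting a spanning tree sends
$\varphi_x(o)$ to the whole cube of a one-vertex graph, oriented by $o$. By
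Proposition \ref{prop:cube}(2) the class of $\varphi_x(o)$ is therefore $o$. So
on $\mathcal E^1$ the map $h$ is multiplication by
$\sum_x(\val(x)-2)=2g-2\neq0$, and it is a quasi-isomorphism. The last claim
follows from Lemma \ref{lem:tad}.
\end{proof}

\end{document}
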